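\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem*{main*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\MM}{\mathbb M}

\title{Complexity of sparse polynomial solving: every path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 65H10. Secondary 65H20, 14M25, 14Q20, 68W20.}
\keywords{Sparse polynomials, homotopy algorithms, toric varieties, condition number, Brownian bridge, Hardy inequality}

\begin{document}

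\begin{abstract}
A homotopy between two polynomial systems usually has exponentially many solution paths, and the known complexity bounds control their sum or their average. This paper bounds the slowest path. Each support is assumed to embed the same non-singular toric variety, as happens for dense systems. If two non-degenerate systems are joined by a discretized Brownian bridge then, with high probability, every path can be tracked in time polynomial in the number of monomials, the degree and the logarithm of the condition number. A short random seed is enough.

In particular, the $d_1\cdots d_n$ zeros of a non-degenerate system of forms can be numbered so that the $k$-th zero is computed from $k$, and $k$ from the zero, in polynomial time.
\end{abstract}
\maketitle

\section{Introduction}

We consider square systems of Laurent polynomials with complex coefficients,
\[
f_i(Z)=\sum_{a\in A_i} f_{ia}Z^{a}=0,\qquad i=1,\dots,n .
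\]
A generic system has as many zeros as the normalized mixed volume $\mathcal D$ of the supports \cite{Bernstein}. This number is usually exponential in $n$. A homotopy algorithm deforms a solved system $g$ into the target $f$ and carries the zeros along. The paths can be given to $\mathcal D$ independent processors, and the running time is then the cost of the slowest path.

The existing theory says little about this cost. For dense systems, Shub and Smale \cite{SS} and Beltr\'an and Pardo \cite{BP} bound an average over the zeros of a random system. Lairez \cite{Lairez} extracts the randomness from the input. B\"urgisser and Cucker \cite{BC} allow the target to be a Gaussian perturbation of a given system, at a cost polynomial in the inverse size of the perturbation. When the starting zero is prescribed, these methods bound one path by the sum of all of them and lose a factor $\mathcal D$, see \cite{BC,ABBCS}.

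For sparse systems, Malajovich \cite{toric1} measured the cost of a path by its condition length in the toric variety. In \cite{toric2} he bounded the expected cost of tracking all the paths, with an essentially quadratic dependence on a condition number. He also asked there whether all zeros of a random system can be found in polynomial time with one process per zero. In \cite{toric3} he extended the condition length estimate to toric infinity. Bounding that length and the number of changes of chart along a random path was left open.

To control $\mathcal D$ paths by a union bound, one needs the cost of a path to have exponential tails. Bounds for the first few moments do not provide this.

\subsection{What this paper is about}
We obtain exponential tails by replacing the segment from $g$ to $f$ with a Brownian bridge. The supports will satisfy:

\begin{hypothesis}\label{H}
The polytopes $\Conv(A_i)$ are $n$-dimensional and have the same outer fan. For each $n$-cone $\sigma$ of the fan, with corresponding vertices $a_{i\sigma}\in A_i$, there is a basis $e_1,\dots,e_n$ of $\mathbb Z^n$ such that
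\[
\{0,e_1,\dots,e_n\}\subset A_i-a_{i\sigma}\subset \mathbb N_0e_1+\dots+\mathbb N_0e_n
\qquad\text{for all } i.
\]
\end{hypothesis}

The toric variety $\mathscr V_{\mathbf A}$ is then non-singular. Each $\sigma$ gives a chart $\mathbb C^n$ with coordinates $x_j=Z^{e_j}$, in which the $i$-th equation is the polynomial $Z^{-a_{i\sigma}}f_i(Z)$. Let $d$ be the largest degree of a monomial in these charts, and $N=\sum\#A_i$. There are at most $N$ charts, and we regard them as part of the input. We assume $d\ge2$, since otherwise the system is linear.

A chart is \emph{principal} at a point if $\|x\|_\infty\le 1$ there. Every point has a principal chart: on the torus, take a vertex of $A_1$ maximizing $|Z^a|$, and then pass to the closure. The \emph{condition number} $\mu(f)$ is the largest operator norm of the inverse Jacobian, over all zeros of $f$ in $\mathscr V_{\mathbf A}$ and all their principal charts. Zeros at toric infinity are allowed. If $\|f\|=1$ and the $f_i$ have equal norms, $\mu(f)$ is within a factor $(Nd)^{O(1)}$ of the largest toric condition number of \cite{toric3}.

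Zeros are represented by \emph{names}. A name consists of a chart in which the zero has $\|x\|_\infty\le2$, and of a point of $2^{-L_1}\mathbb Z[\sqrt{-1}]^n$ within $2^{-L_1}$ of $x$ in each coordinate. Here $L_1$ is a fixed power of the parameter $S$ below. Newton iteration converges quadratically from a name, so further digits are cheap.

\begin{main*}
There are an absolute constant $c$ and an algorithm with the following properties.
\begin{enumerate}[(a)]
\item The {\bf input} consists of supports satisfying Hypothesis~\ref{H}, two systems $g,f$ of norm at most $1$, an integer
\[
S\ge N+d+\log_2\max(1,\mu(g),\mu(f)),
\]
a seed of $S^c$ bits, and a name of a zero of $g$.
\item The {\bf output} is a name of a zero of $f$.
\item {\bf Correctness:} For all but a fraction $2^{-S}$ of the seeds, the algorithm succeeds on \emph{every} name of \emph{every} zero of $g$. It induces a bijection from the zeros of $g$ onto the zeros of $f$. Run backwards with the same seed, it computes the inverse bijection.
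\item {\bf Cost:} The algorithm stops after at most $S^c$ bit operations.
\end{enumerate}
\end{main*}

The coefficients may be any complex numbers, of which only polynomially many digits are read. In projective space there is an explicit start system, and B\'ezout's theorem takes the following algorithmic form.

\begin{corollary}\label{cor-bezout}
Let $f_1,\dots,f_n$ be forms of degrees $d_1,\dots,d_n$ in $n+1$ variables, with $T$ terms in total, $\|f\|\le1$ and only simple zeros. Let $S\ge n+T+\max d_i+\log_2\max(1,\mu(f))$. With probability at least $1-2^{-S}$, a random seed of $S^{O(1)}$ bits defines a bijection
\[
\{1,\dots,d_1d_2\cdots d_n\}\longrightarrow\{\zeta\in\mathbb P^n: f(\zeta)=0\}
\]
which is computable, together with its inverse, in time $S^{O(1)}$.
\end{corollary}

Thus all zeros are found in polynomial time by one processor per zero, with nothing shared but the input and the seed. They can also be listed without repetition, with polynomial delay and in polynomial space.

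\begin{corollary}\label{cor-random}
Let $f$ be a random system in the unit ball, with density at most $2^T$, $T\ge 1$. Then $\log_2\mu(f)\le T+(N+d)^{O(1)}$ with probability at least $1-2^{-T}$. Hence $\log\mu(f)$ may be replaced by $T$ in the bounds above.
\end{corollary}

This applies to suitably scaled Gaussian systems. It also applies, with $T=O(N\log(N/\varepsilon))$, to a uniform perturbation of size $\varepsilon$ of any system, however degenerate. The parallel question of \cite{toric2} therefore has a positive answer, with high probability, whenever $\mathscr V_{\mathbf A}=\mathbb P^n$ and Hypothesis~\ref{H} holds. For the other supports satisfying the Hypothesis, the same is true once the zeros of one non-degenerate system are known.

\begin{remark}
Dense systems of arbitrary degrees satisfy Hypothesis~\ref{H}. If $A_1=\dots=A_n$ and $A_1-A_1$ generates $\mathbb Z^n$, the Hypothesis is equivalent to the non-singularity of $\mathscr V_{\mathbf A}$ assumed in \cite{toric3}. For mixed supports it is stronger.
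\end{remark}

\begin{remark}
Several ideas are borrowed. Lemma~\ref{fb} is a discrete form of the forward-backward martingale argument of Lyons and Zheng \cite{LZ}. Theorem~\ref{hardy} combines it with the usual vector field proof of Hardy inequalities. Theorem~\ref{higher} is modelled on Nevanlinna's lemma on the logarithmic derivative, see \cite{Carne,Atsuji} for the probabilistic approach. Integration over the solution variety goes back to Shub and Smale. Step sizes are read from power series in \cite{TVV}, and norms of higher derivatives are estimated by random evaluations in \cite{BCL}.
\end{remark}

\subsection{General notations}
The space of systems is $\mathscr P=\mathbb C^N=\mathbb R^{2N}$. Norms of vectors, matrices and arrays are Euclidean. The solution variety $\mathscr S\subset\mathscr P\times\mathscr V_{\mathbf A}$ projects onto $\mathscr P$ by $\pi$. In a chart, we write a point of $\mathscr S$ as $p=(h,x)$. Primes on $h$ denote derivatives in $x$. We set
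\[
J=h'(x),\qquad \delta=\det J,\qquad H=(x,1/\delta)\in\mathbb C^{n+1},
\]
and let $s_1\ge\dots\ge s_n$ be the singular values of $J$.

The point $p$ is \emph{simple} if $\delta\neq0$. The other points project onto a proper algebraic subset $\Sigma\subset\mathscr P$. Over its complement, $\pi$ is a covering of degree $\mathcal D\le d^n$. Near a simple point, functions on $\mathscr S$ are functions of $h$. The complex derivative $D$ and the real operators $\nabla$, $\dv$, $\Delta$ always refer to the variable $h$.

We need a hierarchy of scales. Let $C$ be a large absolute integer and put
\[
L_k=S^{C^k},\qquad \eps_k=2^{-L_k},\qquad 0\le k\le 11 .
\]
The symbol $E_k$ stands for a quantity at most $\exp(L_k^{O(1)})$, possibly different at each occurrence. In the proofs, the constants hidden in $O(1)$ do not depend on $C$ unless stated otherwise, and $C$ is chosen large in terms of them. Adding a constant to $S$, we also assume $L_{11}\le 2^S$. Thus
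\[
E_k\,\eps_{k+1}^{1/S^{O(1)}}\le\eps_k
\qquad\text{and}\qquad
L_{11}^{O(1)}\le E_0 .
\]
\emph{With high probability} will mean except with probability $O(\eps_2)$. Finally, $R=30L_2$ and $\mathscr S_R=\{p\in\mathscr S:\|h\|\le R\}$.

\subsection{Outline of the paper}
Section~\ref{sec-local} collects local estimates. Section~\ref{sec-path} defines the random path and states the bound on the number of steps. The condition number along every lift is estimated in Section~\ref{sec-cond}, and the higher derivatives in Section~\ref{sec-higher}. This counts the long steps. Short steps occur only near simple folds of $\pi$, and they are counted in Section~\ref{sec-fold}. The algorithm and the seed are described in Section~\ref{sec-global}.

\section{Local estimates}\label{sec-local}

\subsection{Charts and Newton iteration}

\begin{lemma}\label{charts}
Let a point have coordinates $x$ and $\tilde x$ in two charts, both of sup norm at most $B$, where $B\ge2$. Then the $\tilde x_j$ are quotients of monomials in $x$ of degree at most $d$, with a common denominator of modulus at least $B^{-d}$. If the point is a zero of $h$, the two values of $|\delta|$ differ by a factor at most $B^{S^{O(1)}}$.
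\end{lemma}

\begin{proof}
Let the charts be $\sigma$ and $\tilde\sigma$. Then $\tilde x_j$ is the quotient of $Z^{a_{1\tilde\sigma}+\tilde e_j-a_{1\sigma}}$ by $Z^{a_{1\tilde\sigma}-a_{1\sigma}}$. Both are monomials of the first equation in the chart $\sigma$. The inverse of the denominator is a monomial of the first equation in the chart $\tilde\sigma$. Each equation changes by a monomial factor of degree at most $d$, so the last claim follows from the chain rule and symmetry.
\end{proof}

The next Lemma is Kantorovich's theorem with crude bounds for the derivatives of $h$. Item (c) follows from (b) after enlarging $\beta$.

\begin{lemma}\label{newton}
Let $B\ge2$ and $\|h\|,\|x\|\le B$. Let $s>0$ be the smallest singular value of $h'(x)$. The following hold for some $\beta\le B^{S^{O(1)}}$.
\begin{enumerate}[(a)]
\item $|\det h'(x)|/\beta\le s\le|\det h'(x)|^{1/n}$.
\item If $\|h(x)\|\le s^2/\beta$, Newton iteration from $x$ converges quadratically to a zero at distance at most $2\|h(x)\|/s$. This is the only zero within $4s/\beta$ of $x$, and it has $s_n\ge s/2$.
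\item If $h(x)=0$, the zero continues holomorphically to all systems within $s^2/\beta$ of $h$. It moves by at most $1$ and keeps $s_n\ge s/4$.
\end{enumerate}
\end{lemma}

\subsection{Regular points}

\begin{definition}
Let $\mathcal E\subset\mathscr P$ be a complex subspace. A simple point $p$ over $h$ is \emph{$(\rho,B)$-regular along $\mathcal E$} if, in some chart, its zero continues holomorphically to all $h+\xi$ with $\xi\in\mathcal E$, $\|\xi\|\le\rho$, and satisfies $\|H\|\le B$ there. We omit $\mathcal E$ when $\mathcal E=\mathscr P$.
\end{definition}

Write $H(h+\xi)=\sum_i H_i(\xi)$ with $H_i$ homogeneous of degree $i$. At a regular point, Cauchy's estimate gives $\|H_i(\xi)\|\le B$ on the ball. Conversely, finitely many terms certify regularity.

\begin{lemma}\label{cert}
There is an absolute constant $c_0$ with the following property. Let $B\ge 2^S$, $\|h\|\le B$, $\rho\le B$ and $k\ge S^{c_0}\log_2B$. Suppose that in some chart
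\[
\|H_i(\xi)\|\le B\qquad\text{for } 0\le i\le k,\ \xi\in\mathcal E,\ \|\xi\|\le4\rho .
\]
Then $p$ is $(\rho,B^{S^{O(1)}})$-regular along $\mathcal E$ in that chart. For $\|\xi\|\le\rho$, the Taylor polynomial of degree $k$ of $x$ is within $2^{-k/2}$ of the continued zero.
\end{lemma}

\begin{proof}
Let $(\hat x,\hat y)=\sum_{i\le k}H_i$. Its norm is at most $2B$ for $\|\xi\|\le2\rho$. The maps
\[
\xi\mapsto (h+\xi)(\hat x(\xi))
\qquad\text{and}\qquad
\xi\mapsto \hat y(\xi)\det (h+\xi)'(\hat x(\xi))-1
\]
vanish to order $k+1$ at the origin and are bounded by $B^{S^{O(1)}}$ on that ball. By Schwarz's lemma they are at most $2^{-k}B^{S^{O(1)}}$ for $\|\xi\|\le\rho$. There, the determinant is at least $1/(4B)$ in modulus and Lemma~\ref{newton}(b) applies at $\hat x(\xi)$. The Newton iterates converge uniformly in $\xi$. Their limit is holomorphic, and equals $x$ at $\xi=0$.
\end{proof}

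\subsection{The measure of ill-conditioned points}
Let $\nu$ be the measure on $\mathscr S$ which $\pi$ maps locally to Lebesgue measure. We have $\nu(\mathscr S_R)\le E_2$. In a chart, let $q$ be the part of $h$ of degree at least $2$. By Hypothesis~\ref{H}, the constant and linear coefficients are free. They are determined by $(x,J,q)$ through
\begin{equation}\label{coords}
h(X)=q(X)-q(x)+(J-q'(x))(X-x).
\end{equation}
So $(x,J,q)$ are coordinates on $\mathscr S$. For fixed linear and higher coefficients, the derivative of the constant term with respect to $x$ is $-J$. Therefore
\begin{equation}\label{nu}
d\nu=|\delta|^2\,dx\,dJ\,dq .
\end{equation}
Let $\ell$ be a unit row and $w$ a unit column with $\ell J=s_nw^*$ and $Jw=s_n\ell^*$. When $n=1$, conditions on $s_{n-1}$ are to be ignored.

\begin{lemma}\label{measure}
Let $0<s,\eta<1$. The $\nu$-measure of the set of $p\in\mathscr S_R$ satisfying, in some principal chart,
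\begin{enumerate}[(a)]
\item $|\delta|\le s$, is at most $E_2s^2$;
\item $s_n\le s$, is at most $E_2s^4$;
\item $s_n\le s$ and $\min\left(s_{n-1},|\ell\, h''(x)(w,w)|\right)\le\eta$, is at most $E_2s^4\eta^{1/S^{O(1)}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All coordinates are bounded by $E_2$, so (a) follows from \eqref{nu}. Under Lebesgue measure $dJ$, the singular values have density $\prod s_i\prod_{i<j}(s_i^2-s_j^2)^2$ times a constant at most $E_0$. The singular vectors $\ell,w$ are uniform, up to phase, and independent of them and of each other \cite{Edelman}. With the weight $|\delta|^2$, the variable $s_n$ contributes $s_n^3\,ds_n$. This proves (b), and the part of (c) where $s_{n-1}\le\eta$.

Since $d\ge2$, in every chart some equation $i$ has a monomial $x^a$ of degree at least two. The number $\ell\,h''(x)(w,w)$ is an affine function of its coefficient, with slope $P=\ell_i\,(x^a)''(w,w)$. If $|P|\ge\sqrt\eta$, that coefficient is confined to a disc of area $\pi\eta$.

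It remains to bound the probability that $|P|<\sqrt\eta$. As $P$ is homogeneous in $\ell$ and in $w$, we may take $(x,\ell,w)$ uniform in the unit polydisc, losing a factor at most $n!^2$. A non-zero integer polynomial of degree at most $e$ has modulus at least $t^e$ outside a fraction $et^2$ of the polydisc, for any $0<t<1$. To see this, factor it in the first variable, remove discs of radius $t$ around the roots, and apply induction to the leading coefficient. Take $e=d+1$ and $t^e=\sqrt\eta$.
\end{proof}

\section{The random path}\label{sec-path}

\subsection{Construction}
A dyadic subinterval of $[0,1]$ has \emph{level} $j$ if its length is $2^{-j}$. Let $m=2^{L_7}$ and $\tau=1/m$. Draw $h_0$ and $h_1$ uniformly in the cubes of side $\eps_1$ centered at $g$ and $f$. For each dyadic $I=[t,t']$ of level $j<L_7$, draw an independent standard Gaussian $G_I\in\mathbb R^{2N}$ and set
\[
h_{(t+t')/2}=\tfrac12(h_t+h_{t'})+2^{-j/2-1}G_I .
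\]
This is L\'evy's construction of the Brownian bridge at the multiples of $\tau$. Interpolate linearly between those times. Almost surely the path avoids $\Sigma$, so it has $\mathcal D$ \emph{lifts} $(p_t)$ to $\mathscr S$. We write $p^k=p_{k\tau}$, $h^k=h_{k\tau}$ and $\xi^k=h^{k+1}-h^k$. Sums over $k$ range over $0\le k<m$.

The path is \emph{tame} if $\|G_I\|\le L_2+j$ for all $I$ of level $j$ and all $j$. This holds with high probability, and we assume it from now on. By induction, the increment of a tame path over an interval of level $j\le L_7$ is at most $3(L_2+j)2^{-j/2}$. Summing over levels, its diameter over an interval of level $j$ is at most
\[
r_j=\begin{cases}25(L_2+j)2^{-j/2}&\text{if } j\le L_7,\\ 2^{L_7-j}\,r_{L_7}&\text{if } j>L_7.\end{cases}
\]
In particular $\|h_t\|\le R$ for all $t$.

We compare the lifts with a stationary process. Let $\MM$ be the infinite measure on lifted paths in which $p_0$ has distribution $\nu$ and the $\xi^k$ are independent centered Gaussians of covariance $\tau I$. Equivalently, $h_0$ has Lebesgue distribution, and each of the $\mathcal D$ lifts is counted once. So $\MM$ is invariant under time reversal, and each $p_t$ has distribution $\nu$.

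Relative to Lebesgue measure for $h_0$ and Gaussian increments, our path has density at most $\eps_1^{-4N}(2\pi)^Ne^{\|h_1-h_0\|^2/2}\le E_1$. Hence, for any function $F\ge0$ of a lifted path,
\begin{equation}\label{dominate}
\mathbb E\sum_{\text{lifts}}F\le E_1\int F\,d\MM .
\end{equation}
This is the only way in which $f$ and $g$ enter the probability estimates. Exponential tails will make the factor $E_1$ harmless.

\begin{lemma}\label{avoid}
With high probability, every lift has the following properties.
\begin{enumerate}[(a)]
\item Every $p_t$ is $(\eps_8,E_8)$-regular, and has $|\delta|\ge1/E_8$ in any chart where $\|x\|_\infty\le2$.
\item At most $\eps_5m$ of the points $p^k$ have $|\delta|<\eps_5$ in some principal chart.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{dominate} and Lemma~\ref{measure}(b), except with probability $E_2\eps_8^{1/3}$ we have $s_n\ge\eps_8^{1/3}$ in all principal charts at all times multiple of $\eps_8$. Lemma~\ref{newton}(c) then continues the zero over a ball of radius $\eps_8^{2/3}/E_2$. This exceeds $r_{L_8}+\eps_8$, and (a) follows with Lemma~\ref{charts}. By Lemma~\ref{measure}(a), the expected number of points in (b), over all lifts, is at most $E_2\eps_5^2m$. Apply Markov's inequality.
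\end{proof}

\subsection{Hard intervals}
Set $K=L_9^2$ and $M=2^{L_9}$.

\begin{definition}
A dyadic interval $[t,t']$ of level $j$ is \emph{easy} for a lift if
\begin{enumerate}[(a)]
\item $j<L_7$ and $p_t$ is $(Kr_j,M)$-regular, or
\item $j\ge L_7$ and $p_t$ is $(4\|h_{t'}-h_t\|,M)$-regular along $\mathbb C\,(h_{t'}-h_t)$.
\end{enumerate}
It is \emph{hard} if no dyadic interval containing it, itself included, is easy.
\end{definition}

The algorithm will cross an easy interval in one step. Its cost is therefore governed by the following result, whose proof takes the next three sections.

\begin{theorem}\label{hard}
With high probability, none of the $\mathcal D$ lifts has more than $L_9^{O(1)}$ hard intervals.
\end{theorem}

\section{The condition number along every lift}\label{sec-cond}

Let $\kappa(p)^2$ be the sum of $\|J^{-1}\|^2$ over those principal charts at $p$ in which $|\delta|\ge\eps_6$. Up to this cut-off, the mean square of the condition number is polynomial along all lifts at once.

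\begin{theorem}\label{hardy}
With high probability, every lift satisfies $\tau\sum_k\kappa(p^k)^2\le L_3^{O(1)}$.
\end{theorem}

\subsection{Time reversal}
Call a vector field $Y:\mathscr S\to\mathbb R^{2N}$ \emph{admissible} if the following holds for some $B\le E_6$. At every point of its support with $\|h\|\le R+1$, the map $\pi$ has a local inverse on the ball of radius $1/B$ about $h$. Along that inverse, $Y$ is of class $C^2$, and $Y$ and its first two derivatives are bounded by $B$. Outside the support, all derivatives of $Y$ are taken to be zero.

\begin{lemma}\label{fb}
Let $Y$ be admissible. Except with probability $\eps_2^2$, either the path is not tame or every lift satisfies
\[
\tau\sum_k\left(\dv Y-\|Y\|^2\right)(p^k)\le L_3 .
\]
\end{lemma}

\begin{proof}
Let $r=r_{L_7}$, so that $mB^3r^3\le1$. Define
\[
\alpha_k=\tfrac12\left\langle Y(p^k)+Y(p^{k+1}),\,\xi^k\right\rangle .
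\]
If $\|h^k\|\le R$ and $\|\xi^k\|\le r$, then
\[
\alpha_k=\langle Y,\xi^k\rangle+\tfrac12\langle(\nabla Y)\xi^k,\xi^k\rangle+O(Br^3),
\]
with $Y$ and $\nabla Y$ evaluated at $p^k$. Indeed, if both ends of the step are outside the support, all terms vanish. Otherwise the step lies in the domain of a local inverse, and Taylor's formula applies.

The law of $\xi^k$ under $\MM$, restricted to $\|\xi^k\|\le r$, has mass at most $1$ and first moment zero. Its second moment is $\tau'I$ for some $\tau/2\le\tau'\le\tau$. Put $U=\frac{\tau'}2(\dv Y-\|Y\|^2)$. Expanding the exponential,
\[
\mathbb E\left[e^{-\alpha_k}\mathbf 1_{\|\xi^k\|\le r}\;\middle|\;p^k\right]
\le 1-U(p^k)+O(B^3r^3)\le e^{-U(p^k)+O(B^3r^3)} .
\]
Let $\mathcal T$ be the set of lifted paths with all $\|h^k\|\le R$ and all $\|\xi^k\|\le r$. Integrating the increments from the last to the first gives
\[
\int_{\mathcal T}\exp\Big(\sum_kU(p^k)-\sum_k\alpha_k\Big)\,d\MM\le O(\nu(\mathscr S_R))\le E_2 .
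\]
Time reversal preserves $\MM$ and $\mathcal T$. It changes the sign of $\sum\alpha_k$, and changes $\sum U(p^k)$ by at most $1$. So the same bound holds with $+\sum\alpha_k$. By the Cauchy--Schwarz inequality,
\[
\int_{\mathcal T}\exp\Big(\sum_kU(p^k)\Big)\,d\MM\le E_2 .
\]
By \eqref{dominate}, the probability that the path is tame and some lift has $\sum U(p^k)>L_3/4$ is at most $E_2e^{-L_3/4}\le\eps_2^2$.
\end{proof}

We may therefore apply the Lemma to polynomially many fields at once.

\subsection{Proof of Theorem~\ref{hardy}}
The idea is to push the Jacobian away from singular matrices while keeping the zero fixed. Choose a chart. Let $\chi=\chi_1(|\delta|^2)\chi_2(x)$, where $\chi_1$ and $\chi_2$ are smooth, take values in $[0,1]$, and have their first two derivatives bounded by $E_6$. We take $\chi_1$ non-decreasing, zero below $\eps_6^2/2$ and one above $\eps_6^2$. We take $\chi_2=1$ on the unit polydisc and $\chi_2=0$ outside the polydisc of radius $2$.

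In the coordinates $(x,J,q)$, define $Y$ by
\[
\dot x=0,\qquad \dot q=0,\qquad \dot J=\theta\chi\,(J^{-1})^*,\qquad\text{where }\theta=\frac1{5n}.
\]
This field is admissible by Lemma~\ref{newton}. By \eqref{coords} it moves the system by $\dot h(X)=\dot J(X-x)$, whence
\[
\|Y\|^2\le(1+\|x\|^2)\|\dot J\|^2\le\theta\chi\|J^{-1}\|^2 .
\]

The divergence with respect to $h$ is the divergence with respect to the measure \eqref{nu}. The field $(J^{-1})^*$ is antiholomorphic in $J$, so its divergence for $dJ$ vanishes. The derivative of $\log|\delta|^2$ along it is
\[
2\,\mathrm{Re}\,\mathrm{tr}\left(J^{-1}(J^{-1})^*\right)=2\|J^{-1}\|^2 .
\]
In particular $\chi$ does not decrease along it. Thus $\dv Y\ge2\theta\chi\|J^{-1}\|^2$, and
\[
\dv Y-\|Y\|^2\ge\theta\chi\|J^{-1}\|^2 .
\]
Apply Lemma~\ref{fb} and add over the charts. \qed

\section{Higher derivative estimate}\label{sec-higher}

In a chart $\sigma$, let $D^iH$ be the array of all partial derivatives of order $i$ of $H$, with ordered indices. Define
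\[
\gamma_\sigma^2=\sum_{0\le i<L_5^2}\frac{\|D^{i+1}H\|^2}{1+\|D^iH\|^2},
\qquad
\mathcal G_\sigma=\{p:\ \|x\|_\infty\le1,\ |\delta|\ge\eps_5\}.
\]

\begin{theorem}\label{higher}
With high probability, every lift satisfies
\[
\tau\sum_\sigma\sum_k(\mathbf 1_{\mathcal G_\sigma}\gamma_\sigma^2)(p^k)\le L_5^{O(1)}.
\]
\end{theorem}

\begin{proof}
Fix the chart $\sigma$, and work over $\|h\|\le R+2$. Let $\phi$ be either $0$ or one of the $D^iH$ with $i<L_5^2$. The function $\Theta=\log(1+\|\phi\|^2)$ is subharmonic because $\phi$ is holomorphic. Also, $\Delta e^\Theta=4\|D\phi\|^2$, that is
\begin{equation}\label{logder}
\Delta\Theta+\|\nabla\Theta\|^2=\frac{4\|D\phi\|^2}{1+\|\phi\|^2}.
\end{equation}
We must bound the sum of this quantity along a lift.

\medskip\noindent{\bf Step 1: a bounded potential.}
Let $v(x)$ be the vector of monomials of the first equation, so $\|v\|^2\ge1+\|x\|^2$. Put
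\[
b=\log|\delta|^2-nd\log\|v\|^2 .
\]
We have $|\delta|^2\le E_2(1+\|x\|^2)^{n(d-1)}$, so $b\le L_2^{O(1)}-\log(1+\|x\|^2)$. Also $b\le\log|\delta|^2$. Hence $\|x\|$ and $1/|\delta|$ are at most $E_2e^{|b|}$. Lemma~\ref{newton} and Cauchy's estimates give $\Theta\le\lambda(1+|b|)$, for some $1\le\lambda\le L_5^{O(1)}$ common to all $\phi$. Define
\[
\psi=\Theta+2\lambda b,\qquad y=\max(0,\psi+6\lambda L_5).
\]
Then $y\le y_*$ for a constant $y_*\le L_5^{O(1)}$. On $\mathcal G_\sigma$ we have $b\ge-2L_5-nd\log N$, so $y\ge1$. If $y>0$, then $b\ge-1-6L_5$, so $\|H\|\le E_5$. By Lemma~\ref{newton} and Cauchy's estimates again, the field
\[
Y=\theta\,\nabla(y^4),\qquad\theta=1/(2y_*^4),
\]
extended by zero to the rest of $\mathscr S$, is admissible.

\medskip\noindent{\bf Step 2: the curvature term.}
Since $\log|\delta|^2$ is harmonic,
\[
\Delta\psi=\Delta\Theta-2\lambda nd\,\omega,\qquad\text{where }\omega=\Delta\log\|v\|^2 .
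\]
A change of chart multiplies $v$ by a non-vanishing holomorphic function, so $\omega$ does not depend on the chart. In a principal chart we have $Dx(\xi)=-J^{-1}\xi(x)$, and
\[
\omega\le4\|D(v\circ x)\|^2\le S^{O(1)}\|J^{-1}\|^2 .
\]
Where $y>0$, Lemma~\ref{charts} gives $|\delta|\ge1/E_5\ge\eps_6$ in the principal charts. Hence $\omega\le S^{O(1)}\kappa^2$ there.

\medskip\noindent{\bf Step 3: conclusion.}
By the choice of $\theta$,
\begin{align*}
\dv Y-\|Y\|^2&=4\theta y^3\Delta\psi+(12\theta y^2-16\theta^2y^6)\|\nabla\psi\|^2\\
&\ge4\theta\,\mathbf 1_{\mathcal G_\sigma}\left(\Delta\Theta+\|\nabla\psi\|^2\right)-L_5^{O(1)}\kappa^2 .
\end{align*}
Lemma~\ref{fb} and Theorem~\ref{hardy} imply that, for every lift,
\[
\tau\sum_k\left(\mathbf 1_{\mathcal G_\sigma}(\Delta\Theta+\|\nabla\psi\|^2)\right)(p^k)\le L_5^{O(1)}.
\]
The case $\phi=0$ gives the same bound for $\|2\lambda\nabla b\|^2$. As $\nabla\Theta=\nabla\psi-2\lambda\nabla b$, such a bound holds for \eqref{logder}. Add over $i$ and $\sigma$.
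\end{proof}

\begin{proposition}\label{coarse}
With high probability, every lift has at most $L_9^{O(1)}$ non-easy intervals of level at most $L_4$.
\end{proposition}

\begin{proof}
Let $I$ have level $j\le L_4$. Suppose that $k\tau\in I$ and $p^k\in\mathcal G_\sigma$. From
\[
1+\|D^{i+1}H\|^2\le(1+\gamma_\sigma^2)(1+\|D^iH\|^2)
\]
we obtain $\|H_i(\xi)\|\le(2/\eps_5)(1+\gamma_\sigma)^i\|\xi\|^i$ for $i\le L_5^2$. If $8Kr_j(1+\gamma_\sigma)\le1$, Lemma~\ref{cert} shows that $p^k$ is $(2Kr_j,E_5)$-regular. The path has diameter at most $r_j$ over $I$, so the lift stays on this branch and $I$ is easy.

Now let $I$ be non-easy. By Lemma~\ref{avoid}(b), at least half of its $2^{-j}m$ points $p^k$ belong to some $\mathcal G_\sigma$. At each of them $1+\gamma_\sigma>1/(8Kr_j)$. So $I$ contributes at least
\[
2^{-j-1}(8Kr_j)^{-2}\ge L_9^{-O(1)}
\]
to $\tau\sum_\sigma\sum_k\mathbf 1_{\mathcal G_\sigma}(1+\gamma_\sigma)^2$. By Theorem~\ref{higher} this sum is at most $L_5^{O(1)}$. Intervals of the same level do not overlap, and there are $L_4+1$ levels.
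\end{proof}

\section{Homotopy near a fold}\label{sec-fold}

The previous estimates ignore the points where $\delta$ is very small. The path does come very close to $\Sigma$, which has real codimension two. However, it keeps away from subsets of higher codimension. We will see that only simple folds remain to be considered.

Intervals of level $L_4$ will be called \emph{windows}. Let $\eta=\eps_3$. A point of $\mathscr S_R$ is a \emph{fold point} if, in some principal chart,
\[
s_n\le\eps_4^{1/5},\qquad s_{n-1}\ge\eta,\qquad|\ell\,h''(x)(w,w)|\ge\eta .
\]

\begin{lemma}\label{onlyfolds}
With high probability, every non-easy window of every lift starts at a fold point.
\end{lemma}

\begin{proof}
By Lemma~\ref{newton}(c), the starting point of a non-easy window has $s_n^2\le E_2Kr_{L_4}$ in its principal charts. Hence $s_n^4\le E_2\eps_4$. There are $1/\eps_4$ windows. By \eqref{dominate} and Lemma~\ref{measure}(c), the probability that one of these points is not a fold point is at most $E_2\eta^{1/S^{O(1)}}\le\eps_2$.
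\end{proof}

\subsection{A local equation for the discriminant}

\begin{lemma}\label{fold}
Let $p=(\bar h,\bar x)$ be a fold point, and let $\mathcal U$ be the ball of radius $\eta^{40}$ about $\bar h$. There is a holomorphic function $u$ on $\mathcal U$ with the following properties.
\begin{enumerate}[(a)]
\item There is a linear form $\Lambda$ with $1\le\|\Lambda\|\le\sqrt N$ and $\|Du-\Lambda\|\le1/2$ on $\mathcal U$. Moreover $\|D^2u\|\le E_3$.
\item Let $\tilde p$ be reached from $p$ by lifting a path in $\mathcal U$. Suppose that $u$ does not vanish on a convex subset of $\mathcal U$ containing $\pi(\tilde p)$. Then the zero of $\tilde p$ continues over that subset as a simple zero with $\|x\|_\infty\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=\bar x+zw+y$ with $z\in\mathbb C$ and $y\perp w$. Let $\Pi$ be the orthogonal projection onto $\ker\ell$. The restriction of $\Pi J$ to $w^\perp$ has smallest singular value at least $\eta$. The derivatives of $h$ near $\bar x$ are bounded by $E_2\le\eta^{-1/10}$. Suppose $|z|\le\eta^3$ and $\|h-\bar h\|\le\eta^3$. By Kantorovich's theorem, $\Pi h(x)=0$ has a unique solution $y(z,h)$ with $\|y\|\le\eta^{3/2}$. It is holomorphic, and $\|y\|\le\eta^{3/2}/2$. Put
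\[
\Phi(z,h)=\ell\,h(\bar x+zw+y(z,h)).
\]
By Cauchy's estimates, the derivatives of $\Phi$ of order at most $3$ are bounded by $\eta^{-10}$ on half of this domain.

We have $\Pi Jw=0$, and $\ell J$ vanishes on $w^\perp$. Therefore, at $(0,\bar h)$,
\[
\Phi=0,\qquad|\Phi_z|=s_n,\qquad\Phi_{zz}=\ell\,\bar h''(\bar x)(w,w),\qquad
D\Phi(\xi)=\ell\,\xi(\bar x)=:\Lambda(\xi).
\]
The monomials at $\bar x$ have modulus at most $1$ and each equation contains the monomial $1$. Hence $1\le\|\Lambda\|\le\sqrt N$.

Let $|z|=\eta^{12}$ and $\|h-\bar h\|\le2\eta^{40}$. Then $\Phi$ is within $\eta^{26}$ of $\frac12\Phi_{zz}(0,\bar h)z^2$, whose modulus is at least $\eta^{25}/2$. Similarly, $\Phi_z$ is within $\eta^{14}$ of $\Phi_{zz}(0,\bar h)z$, whose modulus is at least $\eta^{13}$. By Rouch\'e's theorem, $\Phi(\cdot,h)$ has two zeros in the disc $|z|<\eta^{12}$, and $\Phi_z(\cdot,h)$ has one zero $z^*(h)$ there.

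Set $u(h)=\Phi(z^*(h),h)$. Then $Du(h)=(D\Phi)(z^*(h),h)$, and (a) follows from the bounds on $\Phi$ and Cauchy's estimates. Each $h\in\mathcal U$ has two zeros in $\{|z|<\eta^{12},\ \|y\|<\eta^{3/2}\}$, counted with multiplicity, and none on the boundary of that set. So a lift over $\mathcal U$ cannot leave it. These zeros are simple when $u(h)\neq0$, and they form a trivial covering of any convex set where $u\ne0$. This proves (b).
\end{proof}

\subsection{Counting the short steps}

\begin{proposition}\label{fine}
With high probability, for every lift, each window starting at a fold point contains at most $L_9^{O(1)}$ hard intervals.
\end{proposition}

\begin{proof}
Choose $u$ as a measurable function of the fold point. All the balls and discs below lie in $\mathcal U$, since their radii and the diameter of the path over the window are $O(Kr_{L_4})$.

\medskip\noindent{\bf Step 1: a criterion for regularity.}
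Suppose that $u$ does not vanish on the ball of radius $2\rho$ about $h_t$ in $h_t+\mathcal E$. By Lemma~\ref{fold}(b), the zero continues over this ball with $\|x\|_\infty\le2$ and $0<|\delta|\le E_2$. At the center $|\delta|\ge1/E_8$, by Lemma~\ref{avoid}(a). Apply Harnack's inequality to the positive harmonic function $\log(2E_2/|\delta|)$ on each complex line through the center. It gives $|\delta|\ge1/E_8$ on the ball of radius $\rho$. Hence $p_t$ is $(\rho,M)$-regular along $\mathcal E$.

\medskip\noindent{\bf Step 2: small values of $u$.}
Let $\xi_0$ be a unit vector with $\Lambda(\xi_0)=\|\Lambda\|$. On each complex line parallel to $\xi_0$, Lemma~\ref{fold}(a) gives $|u(h)-u(\tilde h)|\ge\|h-\tilde h\|/2$. So the set $\{|u|\le\varrho\}$ meets such a line in area at most $16\pi\varrho^2$. If $h$ is Gaussian with any mean and covariance $tI$, it follows that
\begin{equation}\label{smallball}
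\mathrm{Prob}\left(h\in\mathcal U,\ |u(h)|\le\varrho\right)\le8\varrho^2/t .
\end{equation}

\medskip\noindent{\bf Step 3: levels $L_4\le j<L_7$.}
Call a multiple $t$ of $2^{-j}$ in the window a \emph{visit} if $h_t\in\mathcal U$ and $|u(h_t)|\le4\sqrt NKr_j$. The function $u$ is $2\sqrt N$-Lipschitz. By Step 1, every non-easy interval of level $j$ starts at a visit.

Work under $\MM$, conditionally on the past up to any multiple of $2^{-j}$ in the window. By \eqref{smallball}, the expected number of later visits is at most
\[
\sum_{i=1}^{2^j}\frac{128NK^2r_j^2}{i\,2^{-j}}\le a,
\]
where $a$ is an integer with $a\le L_9^{O(1)}$. So after any visit, the probability of $2a$ further visits is at most $1/2$. Iterating, the probability of more than $2aL_5$ visits is at most $\eps_5$. Now integrate over the fold point, add over windows and levels, and apply \eqref{dominate}. The total failure probability is at most $E_4\eps_5\le\eps_2$.

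\medskip\noindent{\bf Step 4: levels $j\ge L_7$.}
By \eqref{smallball} and \eqref{dominate}, except with probability $E_4\sqrt\tau$, we have $|u(h^k)|\ge\tau^{3/4}$ whenever $k\tau$ lies in such a window and is not its starting time.

Consider a segment $[k\tau,(k+1)\tau]$ of the window. Put $F(z)=u(h^k+z\xi^k)$, and let $F_1$ be its Taylor polynomial of degree one at $z=1$. Then $|F_1(1)|\ge\tau^{3/4}$, while
\[
|F-F_1|\le E_3r_{L_7}^2\le\tau^{3/4}/10\qquad\text{for }|z|\le50 .
\]
If $F_1$ has no zero in $|z|\le20$, then $|F_1|\ge\frac{10}{21}\tau^{3/4}$ on $|z|\le10$, and $F$ has no zero there. Otherwise $|F_1|\ge\tau^{3/4}$ on $|z|=50$, and $F$ has one zero inside that circle by Rouch\'e's theorem. In both cases $F$ has at most one zero in $|z|\le10$.

By Step 1, a subinterval of level $L_7+i$ starting at the parameter $z\in[0,1]$ is easy unless $z$ is within $8\cdot2^{-i}$ of that zero. So each segment contains at most $17$ non-easy intervals of each level. All intervals of level at least $2L_8$ are easy, by Lemma~\ref{avoid}(a). Finally, a segment containing a hard interval is half of a hard interval of level $L_7-1$, and those were counted in Step 3.
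\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Proposition~\ref{coarse} counts the hard intervals of level at most $L_4$, including the hard windows. Any other hard interval lies in a hard window. Apply Lemma~\ref{onlyfolds} and Proposition~\ref{fine}.
\end{proof}

\section{Global analysis}\label{sec-global}

\subsection{The tracking algorithm}
The forms $H_i$ have too many coefficients to be computed. We evaluate them in a few random directions instead. Let $\Xi_1,\dots,\Xi_{L_9}\in\mathscr P$ be standard Gaussian vectors, independent of each other and of the path.

\begin{lemma}\label{directions}
If $P$ is a form on $\mathscr P$ of degree $i\le L_9^2$ then, except with probability $\eps_9$,
\[
\max_{\|\xi\|\le1}|P(\xi)|\le\max_l|P(L_9\Xi_l)| .
\]
\end{lemma}

\begin{proof}
Choose unitary coordinates so that the maximum is attained at the first basis vector $e$. Then $P(\xi)=P(e)\prod_{j\le i}(\xi_1-z_j)$, where the $z_j$ depend only on the other coordinates. For a Gaussian $\xi$, all factors have modulus at least $1/L_9$ with probability at least $1-i/(2L_9^2)\ge1/2$. There are $L_9$ independent trials.
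\end{proof}

We apply this to the coordinates of $H_i$, $i\le L_9^2$, in all charts and at all grid points of all lifts. These are at most $E_7$ forms. With high probability the conclusion holds for all of them, and all $\|\Xi_l\|\le L_2$.

The procedure below receives an interval $I=[t,t']$ of level $j$ and an approximation of $p_t$. It returns an approximation of $p_{t'}$.

\medskip\noindent{\sc Track}$(I)$:
\begin{enumerate}[1.]
\item The test vectors are $4r_jL_9\Xi_1,\dots,4r_jL_9\Xi_{L_9}$ if $j<L_7$, and $4(h_{t'}-h_t)$ otherwise.
\item Look for a chart in which the computed values satisfy $\|H_i(\xi)\|\le2M$, for all $i\le L_9^2$ and all test vectors $\xi$.
\item If there is one, evaluate the Taylor polynomial of $x$ of degree $L_9^2$ at $h_{t'}-h_t$. Refine the result by Newton iteration for $h_{t'}$, and return it.
\item Otherwise, call {\sc Track} on the left half of $I$ and then on the right half.
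\end{enumerate}

\begin{proposition}\label{track}
With high probability, {\sc Track}$([0,1])$ computes the endpoint of every lift from its starting point, in time polynomial in $S$.
\end{proposition}

\begin{proof}
We maintain the current zero to accuracy $\eps_{10}$, in a chart where $\|H\|\le M^{S^{O(1)}}$. The systems $h_t$ and the test vectors are computed to accuracy $\eps_{10}^2$. Each $h_t$ depends on at most $L_7$ of the $G_I$.

By Lemma~\ref{charts} we can discard the charts in which $\|H\|$ is too large for the test, and compute the coordinates in the others. Changing the constant terms slightly makes the approximate zero an exact zero of a rational system. Its power series in a given direction is then computed exactly, term by term. The numbers involved have polynomial length, because $\delta^{2i+1}H_i(\xi)$ is a polynomial in $(h,x,\xi)$ of polynomial degree and coefficient length. By Lemma~\ref{newton} and Cauchy's estimates, the results differ from the true $H_i(\xi)$ by at most $E_9\eps_{10}$.

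If $I$ is easy, the test succeeds. Indeed, the test vectors lie in the ball of regularity, where $\|H_i(\xi)\|\le M$.

Conversely, suppose the test succeeds. By Lemma~\ref{directions} and homogeneity, the hypothesis of Lemma~\ref{cert} holds with $B=3(n+1)M$ and $k=L_9^2$. For $j<L_7$ it holds with $\rho=r_j$ and $\mathcal E=\mathscr P$. For $j\ge L_7$ it holds with $\rho=\|h_{t'}-h_t\|$ along the line. In both cases the whole path over $I$ lies in the ball where the zero continues. So step 3 approximates $p_{t'}$ to within $2\cdot2^{-k/2}$, in a chart where $\|H\|\le M^{S^{O(1)}}$. By Lemma~\ref{newton}, Newton iteration restores the accuracy $\eps_{10}$.

Thus only hard intervals are bisected. Theorem~\ref{hard} bounds their number.
\end{proof}

The zeros of $g$ have $s_n\ge2^{-S}$ in their principal charts. By Lemmas~\ref{charts} and~\ref{newton}, they continue bijectively to the zeros of $h_0$, and Newton iteration for $h_0$ from a name converges to the continued zero. The same applies to $f$ and $h_1$.

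The \emph{forward run} passes from a name for $g$ to a zero of $h_0$, tracks it, passes to $f$ and rounds the result to a name. The \emph{backward run} does the same along the reversed path. Our construction is symmetric under reversal, so Proposition~\ref{track} applies to it as well.

\subsection{The seed}

\begin{proof}[Proof of the Main Theorem]
So far the randomness is a table of exponential size, with an entry for $h_0$, for $h_1$, for each $G_I$ and for each $\Xi_l$. Generate each real coordinate from a uniform variable by inverting its distribution function. When the path is tame and $\|\Xi_l\|\le L_2$, the required accuracy needs at most $L_{11}$ random bits per entry. So we may regard the table as a list of strings of $L_{11}$ bits. A run is a deterministic procedure with access to this list.

Let $Q$ be the time bound from Proposition~\ref{track}, including the steps at both ends. It is polynomial in $S$, with an exponent depending on $C$. Stop every run after $Q$ operations. Consider the following \emph{bad events}.
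\begin{enumerate}[(i)]
\item For a given name for $g$ or $f$, the run from it does not output a name of a zero of the other system.
\item For given names of a zero $\zeta$ of $g$ and of a zero $\zeta'$ of $f$, exactly one of these holds: the forward run leads to $\zeta'$; the backward run leads to $\zeta$.
\end{enumerate}
There are at most $E_1$ names, hence at most $E_1$ bad events. Suppose the entries of the table are independent. Then with high probability all runs compute the monodromy of one and the same path. So each bad event has probability $O(\eps_2)$.

Each bad event is decided by at most $2Q$ adaptively chosen entries. Its probability is therefore unchanged if the entries are only $2Q$-wise independent and uniform. Following Joffe \cite{Joffe}, take them from the values of a uniformly random polynomial of degree less than $2Q$ over a field with $2^e$ elements, $L_{11}\le e\le3L_{11}$. The fields $\mathbb F_2[X]/(X^{2\cdot3^l}+X^{3^l}+1)$ will do. The coefficients of this polynomial are the seed, and any entry is computed from them in polynomial time.

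With probability at least $1-E_1\eps_2\ge1-2^{-S}$, no bad event occurs. Then all runs succeed, by (i). By (ii), the zero reached by a run depends only on the zero it starts from, and the forward and backward maps are inverse to each other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-bezout}]
Let $A_i$ consist of the monomials of $f_i$ and all the monomials $X_j^{d_i-1}X_k$, $0\le j,k\le n$. These supports satisfy Hypothesis~\ref{H}, with $\mathscr V_{\mathbf A}=\mathbb P^n$ and $N\le T+n(n+1)^2$. Take
\[
g_i=(X_i^{d_i}-X_0^{d_i})/\sqrt{2n}.
\]
In the chart $X_0=1$, the zeros of $g$ are the tuples of $d_i$-th roots of unity and the Jacobian is diagonal. By Lemmas~\ref{charts} and~\ref{newton}(a), $\mu(g)\le\exp(S^{O(1)})$. Number these zeros by the mixed radix expansion of $k-1$. One passes between a number and a name in polynomial time. Now apply the Main Theorem with $S^{O(1)}$ in place of $S$.
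\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-random}]
Apply Lemma~\ref{measure}(b), which does not involve $f$ or $g$, with $S=N+d+O(1)$. The systems in the unit ball with $\mu>t$ have volume at most $\exp((N+d)^{O(1)})\,t^{-4}$. Multiply by the bound $2^T$ on the density.
\end{proof}

\section{Final remarks}

We have shown that a single random path in coefficient space serves all the zeros. The number of steps, and so the number of changes of chart, is polynomial along each lift. The exponent $c$ obtained from the proof is very large, and we do not claim that the algorithm is practical. The following problems are not settled here.

\begin{enumerate}
\item Remove Hypothesis~\ref{H}. It was used to vary the Jacobian freely in a bounded chart, and to ensure that the path meets no degeneration other than folds. Singular toric varieties and supports with different fans need new arguments.
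\item Bound the cost of the slowest path of a \emph{linear} homotopy. Our estimates need fresh randomness at all scales. They do not decide the questions on linear paths at the end of \cite{toric3}, nor the conjecture of \cite{SS} on an explicit starting pair.
\item Find a numbering of the zeros as in Corollary~\ref{cor-bezout} without a random seed.
\end{enumerate}

\end{document}
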